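\documentclass[aps,amsmath,amssymb,nofootinbib]{revtex4}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}

\begin{document}

\title{Large--$\mathbf{N_C}$ Limit of the $\mathbf{\rho}$ and $\mathbf{f_0(500)}$
Poles with the Complete Tower of Mesons}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study $\pi\pi$ partial waves that are elastically unitary, reproduce
one-loop Chiral Perturbation Theory and contain the whole leading order in
$1/N_C$, with no truncation of the meson spectrum. Under stated high-energy
assumptions, we classify the large--$N_C$ trajectories of their second-sheet
poles. In the $\rho$ channel no pole can escape to infinity. In the $\sigma$
channel a pole can do so in only one way: logarithmically and along the
negative axis, $s\simeq-\ln N_C/\tau$. The universal asymptotics of dual
amplitudes gives $\tau=\alpha'\ln 2$, with $\alpha'$ the Regge slope. The law
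does not depend on the resonance couplings or on the subtraction constants, and
it excludes the power laws, such as $\sqrt{s_\sigma}\propto f_\pi$, obtained
from truncated amplitudes. We do not determine which of the allowed
trajectories the physical $f_0(500)$ follows.
\end{abstract}

\maketitle

\section{Introduction}

The position of the lightest scalar pole of QCD, the $f_0(500)$ or $\sigma$, is
accurately known from dispersion theory~\cite{CCL,GKPR}, but its relation to
quarks and gluons is still debated~\cite{Review}. A standard probe is its motion
when the number of colors is increased~\cite{Pelaez}. The mass of a $q\bar q$
meson has a finite limit, and its width vanishes like
$1/N_C$~\cite{tHooft,Witten}. The $\rho$ behaves in this way. The $\sigma$
initially moves away from the real axis. In some calculations it later returns
and becomes narrow~\cite{PR,RPPW}, while in others it keeps receding, with a
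width that grows like a power of $N_C$~\cite{OO,Pelaez,GO}. The usual
explanation of the second behavior is that a pole generated by rescattering has
$\sqrt{s_\sigma}\propto f_\pi\propto\sqrt{N_C}$.

Nieves, Pich and Ruiz Arriola~\cite{NPR} stressed that such an extrapolation
needs all the leading $1/N_C$ terms of the amplitude. They combined them with
one-loop Chiral Perturbation Theory (ChPT) and elastic unitarity, within the
Single Resonance Approximation (SRA). Their fits gave a narrow $\rho$ and both
behaviors for the $\sigma$. When the $\sigma$ did not become narrow, it moved
into the third quadrant of the $s$ plane.

Little is known in general about the receding scenario. Xiao and
Zheng~\cite{XZ} argued from analyticity that a pole must approach the real axis
or go to infinity, without determining its rate or direction. Unitarized chiral
models give answers that depend on the low-energy constants~\cite{Sun}. The
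recent Gauge Theory Bootstrap study~\cite{GTB} covers $3\le N_C\le12$, where it
fits the $\sigma$ width by a linear function of $N_C$. A receding pole, however,
eventually leaves the domain of any chiral expansion and of any finite set of
resonances. Its asymptotic motion is governed by the part of the spectrum that
these approximations omit.

In this work we remove the SRA. We keep the complete planar amplitude, of which
we assume only meromorphy, positivity and certain high-energy bounds. We show
that its S waves must grow exponentially for $\re s<0$, at a rate $\tau>0$,
whereas its P wave does not grow. We then prove that no P-wave pole can escape
to infinity, and that every S-wave pole that escapes on the second Riemann sheet
(SRS) obeys
\begin{equation}
s_R=-\frac{\ln N_C}{\tau}\,\big[1+o(1)\big].
\label{eq:law}
\end{equation}
The asymptotic form of large--$N_C$ amplitudes found by Caron-Huot, Komargodski,
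Sever and Zhiboedov~\cite{CKSZ} fixes $\tau=\alpha'\ln2$. We also show that
poles at this logarithmic distance always exist. Our results are asymptotic, and
they do not decide whether the pole observed at $N_C=3$ is one of those that
become narrow.

The partial waves of the Veneziano model have long been known not to be
polynomially bounded, and to involve factors of the type $2^{-\alpha's}$ (see
Ref.~\cite{SY} for a review). What we add is the derivation of this growth for a
general spectrum, and its consequences for the poles.

The notation and the assumptions are given in Section~\ref{sec:general}. The
growth of the planar partial waves is derived in Section~\ref{sec:growth}, and
they are unitarized in Section~\ref{sec:unit}. The pole trajectories are
classified in Section~\ref{sec:results}. In Section~\ref{sec:LS} we check the
assumptions and find the escaping poles in closed form for an explicit tower. We
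conclude in Section~\ref{sec:concl}.

\section{General features of planar $\pi\pi$ scattering}
\label{sec:general}

\subsection{Kinematics}

At leading order there are no isotensor mesons, and the
$\pi^+\pi^-\to\pi^0\pi^0$ amplitude is given by one symmetric function (see e.g.
Ref.~\cite{AR}),
\begin{equation}
A(s,t,u)=\frac1{N_C}\big[M(s,t)+M(s,u)-M(t,u)\big].
\end{equation}
Our sign is such that $A\simeq(s-m_\pi^2)/f_\pi^2$ at low energies, with
$f_\pi^2=N_CF^2$. Partial waves are normalized by
\begin{equation}
S_{IJ}=1+2i\rho(s)\,t_{IJ},\qquad \rho(s)=\sqrt{1-4m_\pi^2/s}.
\end{equation}
With $W=4m_\pi^2-s$, $u=xW$ and $t=(1-x)W$, we define the projections
\begin{equation}
a_J(s)=\int_0^1dx\,P_J(1-2x)\,M(s,u),\qquad b(s)=\int_0^1dx\,M(t,u).
\end{equation}
The leading term of $t_{IJ}$ is $K_{IJ}/N_C$, where
\begin{equation}
K_{00}=\frac{6a_0-b}{32\pi},\qquad K_{11}=\frac{a_1}{8\pi},\qquad
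K_{20}=\frac{b}{16\pi}.
\label{eq:K}
\end{equation}
Note that $b$ is absent from the $\rho$ channel.

We work in the half-plane $\im s>0$. Inside estimates, $s$ is measured in a
fixed hadronic unit, and $C$, $c$, $q$ are positive constants, independent of
$s$ and $N_C$, that may change from line to line. We write $y_+=\max(y,0)$.

\subsection{Spectrum and high-energy behavior}

We make three assumptions.
\begin{itemize}
\item[\bf H1.] {\it Spectrum.} $M$ is real and meromorphic. Its only
singularities are simple poles in either argument at
$4m_\pi^2<m_1^2<m_2^2<\dots$, with no finite accumulation point, where
\begin{equation}
M(t,u)\simeq\frac{r_n(t)}{m_n^2-u}.
\end{equation}
The $r_n$ are polynomials, positive and non-decreasing for $t\ge0$, and at least
one is not constant.

\item[\bf H2.] {\it At most exponential growth.} For some $\tau_0$ and all
$0\le x\le1$,
\begin{equation}
|M(s,u)|+|M(t,u)|\le C(1+|s|)^q\Big(1+\frac1{\im s}\Big)^q e^{\tau_0(-\re s)_+}.
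\end{equation}

\item[\bf H3.] {\it Softness.} There are $p,\eta\in(0,1)$ such that, at large
$|s|$, the functions $a_0$, $a_1$ and $b$ are bounded by
\begin{equation}
C|s|^{-\eta}\Big(1+\frac1{\im s}\Big)
\label{eq:soft}
\end{equation}
on and to the right of the curve $\Pi$ given by $\re s=(\im s)^p$. The same
bound holds for $a_0$ and $a_1$ in the half-strip $\re s<0$, $0<\im s\le1$.
\end{itemize}

The conditions on $r_n$ follow from the existence of the $\rho$ and the absence
of ghosts, since $r_n$ is then a positive combination of the polynomials
$P_J(1+2t/(m_n^2-4m_\pi^2))$. Assumption H2 allows for linearly rising
trajectories. The first part of H3 is the decrease expected from Regge
intercepts below one and from soft wide-angle scattering, taken to persist at
complex $s$. In the second part, $s$ is a negative momentum transfer for
$M(s,u)$. The $u$ integral can then be moved away from the poles to a circle of
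radius $|W|$, as in a finite energy sum rule. These properties have not been
derived from QCD. We verify them for a dual amplitude in Section~\ref{sec:LS}.

A fourth assumption is needed only to evaluate $\tau$. It was argued in
Ref.~\cite{CKSZ} that, in any weakly coupled theory of massive higher spins,
\begin{equation}
\ln M(t,u)\simeq\alpha'\big[(t+u)\ln(t+u)-t\ln t-u\ln u\big]
=\alpha'W\ell(x),\qquad t,u\gg1,
\end{equation}
where $\ell(x)=-x\ln x-(1-x)\ln(1-x)$ has maximum $\ln2$. We use this in the
following form.
\begin{itemize}
\item[\bf H4.] On rays of $W$ close to, but off, the positive axis,
$\ln|M(t,u)|\le\alpha'\ell(x)\,\re W+o(|W|)$ uniformly in $x$. The residues
attain this growth: $\ln\sum_{m_n^2<W}r_n(W-m_n^2)=\alpha'W\ln2+o(W)$.
\end{itemize}

\section{Large--$\mathbf{N_C}$ partial waves in the complex plane}
\label{sec:growth}

\subsection{The vector channel}

The function $(s+i)^\eta a_J(s)$ is bounded on the far part of $\Pi$ and on the
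line $\im s=1$. The region between them has asymptotic opening $\pi/2$, and the
growth inside it is at most exponential. By the Phragm\'en--Lindel\"of theorem
the function is bounded there. Hence $a_0$, $a_1$ and $K_{11}$ obey the
bound~(\ref{eq:soft}) at large $|s|$ in the whole upper half-plane.

\subsection{Positivity and the left-hand cut}

The function $b$ is analytic except for a cut along
$s\le s_1=4m_\pi^2-m_1^2$, where the $t$- and $u$-channel poles give
\begin{equation}
\im b(s+i0)=-\frac{2\pi}{W}\sum_{m_n^2<W}r_n(W-m_n^2)<0 .
\label{eq:disc}
\end{equation}
Thus $\xi(s)=-\pi^{-1}\arg b(s+i0)$ lies in $[0,1]$. At each threshold
$W=m_n^2$, $\re b$ diverges logarithmically to $+\infty$ while $\im b$ stays
bounded. The phase is therefore continuous there too.

We remove this phase with an Omn\`es factor~\cite{Omnes},
\begin{equation}
b(s)=\Omega(s)E(s),\qquad
\Omega(s)=\exp\int_{-\infty}^{s_1}ds'\,\xi(s')
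\Big[\frac1{s-s'}-\frac1{4m_\pi^2-s'}\Big].
\end{equation}
Since $\im\ln E$ tends to zero at every point of the cut, the reflection
principle shows that $E$ is {\it entire}. Moreover, $\Omega$ is positive for
$s>s_1$ and has $\im\Omega<0$ in the upper half-plane, so it is a Stieltjes
function. Consequently,
\begin{equation}
|\Omega(s)|^{\pm1}\le C\,\frac{1+|s|^2}{\im s},\qquad
\int_{-\infty}^{s_1}\frac{|\im\Omega(s')|}{1+|s'|}\,ds'<\infty .
\label{eq:Omega}
\end{equation}
In addition, $\xi\le1$ gives $|\Omega(s)|\ge m_1^2/|s-s_1|$ for
$\re s>4m_\pi^2$.

By Eq.~(\ref{eq:Omega}), $E$ satisfies a bound of the form H2. The factor
$1/\im s$ is removed by averaging the subharmonic function $\ln|E|$ over unit
discs. So $E$ has exponential type and is polynomially bounded for $\re s\ge0$.
We can then apply to $E(s)/(1-s)^q$ the Phragm\'en--Lindel\"of and
Ahlfors--Heins theorems~\cite{AH,Boas}. They state that a nonzero function of
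exponential type in $\re s\le0$, bounded on the imaginary axis, is bounded by
$Ce^{\tau|\re s|}$ for a real number $\tau$, and has exactly this exponential
rate on almost every ray. Thus,
\begin{equation}
|E(s)|\le C(1+|s|)^qe^{\tau(-\re s)_+},\qquad
\lim_{r\to\infty}\frac{\ln|E(re^{i\theta})|}{r}=\tau|\cos\theta|
\label{eq:E}
\end{equation}
for almost every $\theta\in(\pi/2,\pi)$.

\subsection{The exponential rate}

Suppose that $\tau\le0$. Then $E$ is a polynomial. By H3, $b\to0$ as
$\re s\to+\infty$ on the line $\im s=1$, where $|\Omega|\ge c/|s|$. Hence $E$ is
a constant, and Eq.~(\ref{eq:Omega}) makes $\int dW\,|\im b|/W$ finite. But a
single non-constant residue in Eq.~(\ref{eq:disc}) gives $|\im b|\ge c$ at large
$W$. This is a contradiction, so
\begin{equation}
\tau>0 .
\end{equation}
In other words, $\rho$ exchange is compatible with soft scattering only if the
S waves grow exponentially on the left.

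Since $a_0$ does not grow, both S waves, $K=K_{00}$ and $K=K_{20}$, satisfy
\begin{align}
&|K(s)|\le C(1+|s|)^q\Big(1+\frac1{\im s}\Big)e^{\tau(-\re s)_+},
\label{eq:upper}\\
&\lim_{r\to\infty}\frac{\ln|K(re^{i\theta})|}{r}=\tau|\cos\theta|
\quad\text{for almost every }\theta\in(\pi/2,\pi).
\label{eq:rays}
\end{align}

Now add H4. Its first part and Eq.~(\ref{eq:rays}) give $\tau\le\alpha'\ln2$. On
the cut we have $|\im b|=|E|\,|\im\Omega|$. By Eqs.~(\ref{eq:Omega})
and~(\ref{eq:E}), $e^{-\tau'W}\im b$ is then integrable for every $\tau'>\tau$,
and the second part of H4 gives the opposite inequality. Therefore
\begin{equation}
\tau=\alpha'\ln2 .
\label{eq:tau}
\end{equation}

\section{One-loop ChPT corrections and unitarization}
\label{sec:unit}

In each channel we write
\begin{equation}
t^{-1}(s)=\frac{N_C}{K(s)}-G(s),
\label{eq:unit}
\end{equation}
which is elastically unitary if $\im G=\rho$ on the physical cut. A SRS pole at
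$s_R$, with $\im s_R<0$, corresponds to a zero of $S$ at $s=s_R^*$ on the first
sheet. The poles are thus given by
\begin{equation}
K(s)\,H(s)=N_C,\qquad H=G-2i\rho .
\label{eq:pole}
\end{equation}

We allow any $G$ that is analytic for $\im s>0$, and it may depend on $N_C$. We
require the following, uniformly in $N_C$.
\begin{itemize}
\item[\bf U.] $G$ is locally bounded and continuous up to the real axis, except
at finitely many points $s\le4m_\pi^2$. At large $|s|$,
\begin{equation}
\im H\le-c,\qquad |H|\le C\ln|s| .
\label{eq:U}
\end{equation}
\end{itemize}
The $K$ matrix, $G=i\rho$, has these properties. So does the once-subtracted
two-pion loop function, with any bounded subtraction constant. Indeed, its
imaginary part is the Poisson integral of $\rho$ over $s>4m_\pi^2$, which is
smaller than $\re\rho$.

To include the chiral logarithms of all three channels, let $t_2$ be the
${\cal O}(p^2)$ partial wave and $\hat t_4$ the ${\cal O}(1/N_C^2)$ part of the
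${\cal O}(p^4)$ one~\cite{GL}. In analogy with the inverse amplitude
method~\cite{IAM}, take $G=\hat t_4/t_2^2$. Then $\im G=\rho$ and
\begin{equation}
t=K/N_C+\hat t_4+{\cal O}(p^6),
\end{equation}
so Eq.~(\ref{eq:unit}) contains both one-loop ChPT and the complete planar
amplitude. At large $|s|$, and exactly in the chiral limit,
\begin{equation}
G=C_{IJ}-\frac1\pi\big[\ln(-s)+d_{IJ}\ln s\big],\qquad
d_{00}=\frac7{18},\quad d_{11}=-1,\quad d_{20}=\frac{11}9,
\label{eq:Gchiral}
\end{equation}
with $C_{IJ}$ real. This gives $\im H=-1-(1+d_{IJ})\arg(s)/\pi\le-1$, and U
holds.\footnote{Like other on-shell unitarizations, these examples can have
distant spurious poles on the first sheet. In Section~\ref{sec:wall} we give
statements that do not rely on a unitarization formula.}

\section{Results for $\mathbf{N_C\to\infty}$}
\label{sec:results}

As $N_C$ grows, a pole may reach the real axis below threshold at a finite
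$N_C$, and in particular it may leave the SRS through the left-hand cut.
Otherwise it defines a continuous solution $s(N_C)$ of Eq.~(\ref{eq:pole}), with
$\im s>0$, for all large $N_C$. Our main result is that {\it under H1--H3 and U,
every such trajectory is of one of the following three types.}
\begin{itemize}
\item[i)] {\it It tends to a planar meson. If $K\simeq g_n^2/(m_n^2-s)$ there,
the mass tends to $m_n$ and $N_C\,m_n\Gamma\to g_n^2\rho(m_n^2)$.}
\item[ii)] {\it It tends to one of the isolated real points $s\le4m_\pi^2$ where
$K$ or $H$ is unbounded.}
\item[iii)] {\it It tends to infinity according to Eq.~(\ref{eq:law}). This is
impossible in the $\rho$ channel.}
\end{itemize}
The proof occupies the next three subsections.

\subsection{Finite limits and the $\rho$ meson}

The limit points of $s(N_C)$ on the Riemann sphere form a connected set. By
Eq.~(\ref{eq:pole}), $K$ or $H$ is unbounded near any finite limit point. Such
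points are isolated: they are the $m_n^2$, the branch points $4m_\pi^2-m_n^2$,
the origin and the exceptional points in U. The trajectory therefore has a
limit. If the limit is $m_n^2$, Eq.~(\ref{eq:pole}) gives
$s=m_n^2-g_n^2H(s)/N_C+{\cal O}(1/N_C^2)$ with $\im H\to-\rho(m_n^2)$, which is
case i). The other finite limits are case ii).

From now on $s(N_C)\to\infty$. By Eq.~(\ref{eq:U}), on the trajectory we have
\begin{equation}
\frac{cN_C}{\ln^2|s|}\le\im K\le|K|\le CN_C .
\label{eq:on}
\end{equation}

We first control trajectories that run close to the real axis. Suppose that
$|K|\le B(1+1/\im s)$ in a rectangle $x_0\le\re s\le x_0+1$, $0<\im s\le2$, and
that the trajectory crosses it from side to side below $\im s=1$. Evaluate the
harmonic function $\im K$ at $x_0+\frac12+\frac32i$ from its boundary values on
the part of the rectangle above the crossing arc. The harmonic measure of the
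arc is at least that of the bottom side of the full rectangle. On the other
sides it is at most that of the full rectangle, whose density vanishes linearly
at the lower corners. Those sides thus contribute at least $-CB$. Since
$\im K\le2B$ at the evaluation point, $\im K\le CB$ somewhere on the arc. By
Eq.~(\ref{eq:on}),
\begin{equation}
N_C\le CB\ln^2|s|\quad\text{at some point of the crossing.}
\label{eq:cross}
\end{equation}

Consider now a region where $K$ obeys the bound~(\ref{eq:soft}). The far part of
the trajectory avoids its points with $\im s\ge1$, by Eq.~(\ref{eq:on}). It
cannot run to infinity inside it with $\im s<1$ either, by Eq.~(\ref{eq:cross})
with $B=C|s|^{-\eta}$. For $K_{11}$ this region is the whole half-plane, so no
pole escapes in the $\rho$ channel. In an S wave, the trajectory must eventually
stay in
\begin{equation}
{\cal U}=\{\im s>0,\ \re s<(\im s)^p\}.
\end{equation}

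\subsection{Direction of an escaping pole}

Equation~(\ref{eq:rays}) alone does not forbid a fast escape close to the
imaginary axis, which is the direction of the pole of the $K$-matrix unitarized
current algebra amplitude. We exclude it by using the fact that the phase of $K$
is bounded on the trajectory. The argument is in the spirit of the
Denjoy--Carleman--Ahlfors theorem.

Let $\Phi=(s+i)^\eta K$. It is bounded on the part of $\Pi$ with $\im s\ge1$. On
the trajectory, Eq.~(\ref{eq:on}) gives $|\Phi|\to\infty$ and
$0<\arg\Phi<(1+\eta)\pi<2\pi$. Both properties persist in a sufficiently thin
polygonal neighborhood of its far part. Let ${\cal C}$ be the simple arc, going
to infinity, that bounds this neighborhood on the side facing $\Pi$. Join its
initial point to $\Pi$ by a compact cross-cut. The arc ${\cal C}$, the cross-cut
and $\Pi$ bound a Jordan domain $D\subset{\cal U}$ that contains no far point of
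the trajectory.

Let $\psi$ map the quadrant $Q=\{\zeta=re^{i\varphi}:\pi/2<\varphi<\pi\}$
conformally onto $D$, with the negative axis going to ${\cal C}$ and
$\psi(\infty)=\infty$. For large enough $c_1,c_2>0$, the function
$\chi(s)=s-c_1(-s)^p-c_2$ maps ${\cal U}$ into $Q$, with
$-\re\chi\ge(-\re s)_+$ and $\chi(s)/s\to1$. Then $\omega=\chi\circ\psi$ maps
$Q$ into itself, so $\omega^2$, as a function of $\zeta^2$, maps a half-plane
into itself. Its Nevanlinna representation gives a number $\kappa\ge0$ with
\begin{equation}
\frac{\omega(\zeta)}{\zeta}\to\kappa\ \ \text{in every interior sector},\qquad
|\omega|\le\frac{Cr}{|\sin2\varphi|^{1/2}}\quad(r\ge1).
\label{eq:julia}
\end{equation}
Harnack's inequality also gives $\im\psi\ge c\,|\sin2\varphi|/r^2$ for $r\ge1$.

We now show that $\kappa>0$. Extend the bounded continuous function
$\arg\Phi(\psi(\zeta))$ evenly from the negative to the whole real axis. Let $h$
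be analytic for $\im\zeta>0$, with $\im h$ the Poisson integral of this
function. By symmetry we can take $\re h=0$ on the imaginary axis. Since $\im h$
is bounded, $|h'|\le C/\im\zeta$, and hence
\begin{equation}
|\re h(re^{i\varphi})|\le C\ln(2/\sin\varphi).
\label{eq:h}
\end{equation}
The function $X=e^{-h}\,\Phi\circ\psi$ has zero phase on the negative axis, so
it extends by reflection to $\re\zeta<0$. It is bounded on the imaginary axis,
and the angular mean of $(\ln|X|)_+$ stays bounded as $r\to0$. For $r\ge2$,
Eq.~(\ref{eq:upper}) and the estimates above give
\begin{equation}
\ln|X|\le\tau|\omega|+C\ln r+C\ln(2/|\sin2\varphi|).
\end{equation}

If $\kappa=0$, Eq.~(\ref{eq:julia}) and dominated convergence imply
$r^{-1}\int d\varphi\,(\ln|X|)_+\to0$. By the integral form of the
Phragm\'en--Lindel\"of theorem for a half-plane, $X$ is then bounded. On the
negative axis this means $\ln|\Phi\circ\psi|\le C+\re h$. But Cauchy's theorem
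for $h/\zeta$, on the part of $Q$ with $R<r<2R$, gives
\begin{equation}
\Big|\int_R^{2R}\frac{dr}r\,\re h(-r)\Big|\le\pi\sup|\im h| .
\end{equation}
This contradicts $|\Phi|\to\infty$ on ${\cal C}$.

Thus $\kappa>0$, and $\psi(\zeta)/\zeta\to\kappa$ in interior sectors. By
Rouch\'e's theorem, $D$ contains the far part of every sector
$\pi/2+\epsilon\le\arg s\le\pi-\epsilon$. The trajectory avoids $D$, so its
argument tends to $\pi/2$ or to $\pi$. In the first case both ${\cal C}$ and
$\Pi$ would approach the direction $\pi/2$, and the domain $D$ between them
could not contain those sectors. We conclude that
\begin{equation}
\arg s(N_C)\to\pi .
\label{eq:dir}
\end{equation}

\subsection{Rate of escape}

Let $R=|s(N_C)|$. By Eq.~(\ref{eq:dir}), the trajectory must later cross the
vertical strip of unit width immediately to the left of $s(N_C)$. We apply
Eq.~(\ref{eq:cross}) with $B=CR^qe^{\tau R}$ or, if the crossing reaches
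$\im s\ge1$, Eqs.~(\ref{eq:upper}) and~(\ref{eq:on}) directly. The number of
colors during the crossing is at least $N_C$, so
\begin{equation}
\ln N_C\le\tau R+{\cal O}(\ln R).
\label{eq:low}
\end{equation}

Conversely, suppose that $\ln N_C\le(1-2\epsilon)\tau R$ for some $\epsilon>0$,
along a sequence $N_C\to\infty$. An earlier arc of the trajectory crosses the
annulus $(1-\epsilon)R\le|s|\le R$ close to the negative axis. By
Eqs.~(\ref{eq:on}) and~(\ref{eq:dir}), on this arc
\begin{equation}
\ln|K(s)e^{\tau s}|\le-\tfrac12\epsilon\tau R+C .
\end{equation}
In the whole part of the annulus that lies in the second quadrant,
Eq.~(\ref{eq:upper}) bounds the same subharmonic function by
$C\ln R+\ln(1+1/\im s)$. Fix a ray $\theta$ on which Eq.~(\ref{eq:rays}) holds,
and consider the point $(1-\epsilon/2)Re^{i\theta}$. The arc separates it from
the negative axis, so the harmonic measure of the arc is bounded below
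independently of $R$. At that point, therefore,
$\ln|Ke^{\tau s}|\le-c_\epsilon R+{\cal O}(\ln R)$ with $c_\epsilon>0$. This
contradicts Eq.~(\ref{eq:rays}).

Together with Eq.~(\ref{eq:low}), this gives $\tau R/\ln N_C\to1$. With
Eq.~(\ref{eq:dir}) it proves Eq.~(\ref{eq:law}), and the classification is
complete.

In the convention $\sqrt{s_R}=M_R-i\Gamma_R/2$, and using Eq.~(\ref{eq:tau}), an
escaping $\sigma$ has
\begin{equation}
\Gamma_\sigma\simeq2\sqrt{\frac{\log_2N_C}{\alpha'}},\qquad
\frac{M_\sigma}{\Gamma_\sigma}\to0 .
\label{eq:width}
\end{equation}
It must enter the third quadrant, as the receding poles of Ref.~\cite{NPR} do.
The origin of the power laws is also clear. A truncated amplitude with
$K\sim s^k$ gives $|s|\sim N_C^{1/k}$ up to logarithms. Current algebra and the
SRA amplitude of Ref.~\cite{NPR} both have $k=1$, and both violate H3.

\subsection{Existence of the distant poles}
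\label{sec:wall}

In an S wave, set $L=\ln N_C/\tau$ and consider, for $\im z>0$,
\begin{equation}
v(z)=\frac1L\ln\Big|1-\frac{K(Lz)H(Lz)}{N_C}\Big| .
\end{equation}
These functions are subharmonic and locally bounded above, uniformly in $N_C$.
By Eqs.~(\ref{eq:upper}), (\ref{eq:rays}) and~(\ref{eq:U}), they tend almost
everywhere to $\tau(-1-\re z)_+$. A family of subharmonic functions with these
properties converges in $L^1_{\rm loc}$~\cite{Hormander}, so the Laplacians
converge as measures. The measure $(L/2\pi)\Delta v$ counts the solutions of
Eq.~(\ref{eq:pole}), and the Laplacian of the limit is
$\tau\,\delta(\re z+1)$. Hence, {\it on the scale $\ln N_C$, the broad poles
accumulate on the line}
\begin{equation}
\re s=-\frac{\ln N_C}{\tau},\qquad
\text{\it with mean spacing }\ \frac{2\pi}\tau .
\label{eq:wall}
\end{equation}

This does not need a unitarization formula. Let $t$ be any S wave that is
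analytic for $\im s>0$ and elastic near threshold. Assume that its $1/N_C$
expansion remains valid at $|s|\sim\ln N_C$, in the sense that, for some
$\delta>0$,
\begin{equation}
|N_C\,t(s)-K(s)|\le N_C^{-\delta}\,e^{\tau(-\re s)_+}
\end{equation}
at large $N_C$, with $s/L$ in any fixed compact subset of the upper half-plane.
Then $L^{-1}\ln|S(Lz)|$ has the same limit as $v$, and Eq.~(\ref{eq:wall})
follows.

Similarly, the proof of Eq.~(\ref{eq:law}) used $H$ only on the trajectory,
where $H=-2i\rho\,N_Ct/K$. It therefore applies to an escaping pole of any
amplitude for which the ratio $N_Ct/K$, at the zero of $S$, stays bounded and
has real part bounded below by a positive constant.

\section{An explicit tower}
\label{sec:LS}

Consider the Lovelace--Shapiro amplitude~\cite{Lovelace,Shapiro} in the chiral
limit. In units with $\alpha'=1$,
\begin{equation}
M(s,u)=-\lambda\,\frac{\Gamma(\frac12-s)\Gamma(\frac12-u)}{\Gamma(-s-u)},\qquad
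\lambda=\frac1{2\pi F^2}.
\end{equation}
The residue polynomial at $u=n+\frac12$ is
$(\lambda/n!)\prod_{k=0}^n(t+k+\frac12)$, so H1 holds. Up to factors that
account for the poles, Stirling's formula gives
\begin{equation}
|M(s,u)|\le C|s|^{1/2}\big|e^{-s[\ell(x)-i\pi x]}\big|,\qquad
|M(t,u)|\le C|s|^{1/2}\big|e^{-s\ell(x)}\big| .
\label{eq:stirling}
\end{equation}
This implies H2. For $\re s>0$ the $x$ integrals are bounded by
$C|s|^{1/2}(1+1/\im s)/\re s$, which is the first part of H3 with $p=3/4$ and
$\eta=1/4$.

For the second part, note that the poles of $M(s,-xs)$ lie at $\im x>0$. We
deform the contour to run from $0$ to $-i$, and then along the unit circle to
$1$. On it,
\begin{equation}
\re[\ell(x)-i\pi x]=
\begin{cases}
y\arctan y-\frac\pi2y-\frac12\ln(1+y^2)\le-\frac\pi4y, & x=-iy,\\[1mm]
-\frac12(\pi-\beta)\sin\beta-\frac12d^2\ln d\le-\frac13d, & x=e^{-i\beta},
\end{cases}
\end{equation}
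where $0\le y\le1$, $0\le\beta\le\pi/2$ and $d=|1-x|$. The last inequality uses
$\sin\beta\ge d/\sqrt2$ and $-d\ln d\le1/e$. Equation~(\ref{eq:stirling}) then
gives $|a_J|\le C|s|^{-1/2}(1+1/\im s)$ in the half-strip, and H3 holds.

The growing part of $b$ can be isolated exactly. We extend the segment from
$u=-s$ to $u=0$ by vertical rays to $-s-i\infty$ and to $+i\infty$. The new
contour separates the two series of poles, so we can use Barnes' formula
\begin{equation}
\int\frac{du}{2\pi i}\,\Gamma(\tfrac12+s+u)\,\Gamma(\tfrac12-u)
=2^{-1-s}\,\Gamma(1+s).
\end{equation}
The two rays contribute equally. Subtracting them, we find
\begin{equation}
b(s)=-i\pi\lambda\,2^{-s}+\frac{2i\lambda}{\Gamma(1+s)}
\int_0^\infty dy\,\Gamma(\tfrac12-iy)\,\Gamma(\tfrac12+s+iy).
\end{equation}
As a check, $b(0)=0$, as the Adler zero requires. Since
$|\Gamma(\frac12+s+iy)|$ decreases with $y$, the second term is bounded by
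$C|\Gamma(\frac12+s)/\Gamma(1+s)|\le C|s|^{-1/2}(1+1/\im s)$. Restoring
$\alpha'$, for $\im s\ge1$ we obtain
\begin{equation}
K_{00}(s)=\frac{i\,2^{-\alpha's}}{64\pi\alpha'F^2}+{\cal O}(|s|^{-1/4}).
\end{equation}
Here $\tau=\alpha'\ln2$ follows without using H4.

For the $K$ matrix, where $iH=1$, and for the one-loop
function~(\ref{eq:Gchiral}), $H'/H$ vanishes at infinity. Rouch\'e's theorem
then gives a simple solution of Eq.~(\ref{eq:pole}) for each $k=1,2,\dots$,
\begin{equation}
\alpha's_k=-\log_2\big(64\pi\alpha'f_\pi^2\big)
+\frac{\ln[iH(s_k)]+2\pi ik}{\ln2}+o(1).
\end{equation}
Trajectories of type iii) therefore occur. The solution with $k=0$ stays within
a finite distance of the left-hand cut, and need not lie on the SRS. For
$\alpha'=0.9~{\rm GeV}^{-2}$, each doubling of $N_C$ asymptotically shifts these
poles by about $-1.1~{\rm GeV}^2$.

\section{Concluding remarks}
\label{sec:concl}

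We have extended the analysis of Ref.~\cite{NPR} from the lightest resonances to
an arbitrary infinite tower that satisfies H1--H3. The amplitudes are
elastically unitary and match one-loop ChPT, and no fit is involved.

In the vector channel, every pole that stays on the SRS, away from the real axis
at and below threshold, becomes a narrow planar meson. The scalar channel
differs because it contains $M(t,u)$, whose projection is forced by positivity
and $\rho$ exchange to grow exponentially. A $\sigma$ that does not become narrow
can reach or approach the real axis below threshold, including the left-hand
cut. Its only other possibility is to recede as
$s_\sigma\simeq-\ln N_C/\tau$, with $\tau=\alpha'\ln2$ under H4. Within our
assumptions, neither $\Gamma_\sigma\propto\sqrt{N_C}$ nor
$\Gamma_\sigma\propto N_C$ can hold asymptotically. Such laws may still describe
a limited range of $N_C$, like that of Ref.~\cite{GTB}.

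The high-energy assumptions remain unproved in QCD. Even if they hold, a power
law could arise from non-planar terms as large as the planar one at the pole,
which would violate U. Finally, which alternative applies to the physical
$f_0(500)$ depends on the amplitude at moderate $N_C$, and our asymptotic
analysis leaves that question open.

\begin{thebibliography}{99}
\bibitem{CCL} I. Caprini, G. Colangelo and H. Leutwyler, Phys. Rev. Lett.
{\bf 96}, 132001 (2006).
\bibitem{GKPR} R. Garc\'{\i}a-Mart\'{\i}n, R. Kami\'nski, J.~R. Pel\'aez and
J. Ruiz de Elvira, Phys. Rev. Lett. {\bf 107}, 072001 (2011).
\bibitem{Review} J.~R. Pel\'aez, Phys. Rep. {\bf 658}, 1 (2016).
\bibitem{Pelaez} J.~R. Pel\'aez, Phys. Rev. Lett. {\bf 92}, 102001 (2004).
\bibitem{tHooft} G. 't Hooft, Nucl. Phys. B {\bf 72}, 461 (1974).
\bibitem{Witten} E. Witten, Nucl. Phys. B {\bf 160}, 57 (1979).
\bibitem{PR} J.~R. Pel\'aez and G. R\'{\i}os, Phys. Rev. Lett. {\bf 97}, 242002
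(2006).
\bibitem{RPPW} J. Ruiz de Elvira, J.~R. Pel\'aez, M.~R. Pennington and
D.~J. Wilson, Phys. Rev. D {\bf 84}, 096006 (2011).
\bibitem{OO} J.~A. Oller and E. Oset, Phys. Rev. D {\bf 60}, 074023 (1999).
\bibitem{GO} Z.-H. Guo and J.~A. Oller, Phys. Rev. D {\bf 84}, 034005 (2011).
\bibitem{NPR} J. Nieves, A. Pich and E. Ruiz Arriola, Phys. Rev. D {\bf 84},
096002 (2011), arXiv:1107.3247.
\bibitem{XZ} Z.~G. Xiao and H.~Q. Zheng, arXiv:hep-ph/0502199.
\bibitem{Sun} Z.~X. Sun, L.~Y. Xiao, Z.~G. Xiao and H.~Q. Zheng,
arXiv:hep-ph/0503195.
\bibitem{GTB} R. Cordoba, Y. He, M. Kruczenski, D. Ping, J. Mohanty and
E. Alegria, arXiv:2611.16824.
\bibitem{CKSZ} S. Caron-Huot, Z. Komargodski, A. Sever and A. Zhiboedov, JHEP
{\bf 10} (2017) 026, arXiv:1607.04253.
\bibitem{SY} D. Sivers and J. Yellin, Rev. Mod. Phys. {\bf 43}, 125 (1971).
\bibitem{AR} J. Albert and L. Rastelli, JHEP {\bf 08} (2022) 151,
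arXiv:2203.11950.
\bibitem{Omnes} R. Omn\`es, Nuovo Cim. {\bf 8}, 316 (1958).
\bibitem{AH} L. Ahlfors and M. Heins, Ann. Math. {\bf 50}, 341 (1949).
\bibitem{Boas} R.~P. Boas, {\it Entire Functions} (Academic Press, 1954),
Chaps. 1, 6 and 7.
\bibitem{GL} J. Gasser and H. Leutwyler, Ann. Phys. {\bf 158}, 142 (1984).
\bibitem{IAM} A. Dobado and J.~R. Pel\'aez, Phys. Rev. D {\bf 56}, 3057 (1997).
\bibitem{Hormander} L. H\"ormander, {\it The Analysis of Linear Partial
Differential Operators I} (Springer, 1983), Theorem 4.1.9.
\bibitem{Lovelace} C. Lovelace, Phys. Lett. B {\bf 28}, 264 (1968).
\bibitem{Shapiro} J.~A. Shapiro, Phys. Rev. {\bf 179}, 1345 (1969).
\end{thebibliography}

\end{document}
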